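\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sur}{sp}

\title{Lower bounds for Max-Cut in $H$-free graphs via coin flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlson, Kolla, Li, Mani, Sudakov and Trevisan used semidefinite programming to show
that graphs with few triangles have large cuts. We prove their main theorem, with better
constants, by computing the expected size of one explicit random cut. The only tools are
the addition formula for the sine and the variance of a sum of coin flips. We also give
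a short inductive proof of their bound for $K_r$-free graphs, in the stronger form due to
Glock, Janzer and Sudakov.
\end{abstract}

\section{Introduction}

Given a graph $G$ with $n$ vertices and $m$ edges, the Max-Cut problem is to split its
vertices into two parts with as many edges between them as possible. We write $f(G)$ for
this maximum. A uniformly random split cuts $m/2$ edges on average, so the quantity of
interest is the \emph{surplus} $\sur(G)=f(G)-m/2$.

Edwards~\cite{Edw} showed that the surplus is always $\Omega(\sqrt m)$, and complete
graphs show that no more can be said in general. Forbidding a subgraph changes the
picture. For triangle-free graphs with degrees $d_1,\dots,d_n$, Shearer~\cite{She}
obtained surplus $\Omega(\sum_i\sqrt{d_i})$, and Alon~\cite{Alon} went on to prove the
tight bound $\Omega(m^{4/5})$. Alon, Krivelevich and Sudakov~\cite{AKS} extended
Shearer's estimate to graphs with sparse neighborhoods. Carlson, Kolla, Li, Mani, Sudakov
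and Trevisan~\cite{CKLMST} then found a single inequality which contains these two degree
bounds and charges an explicit price for each triangle. That inequality is the subject of
this note.

\paragraph{An elementary approach to Max-Cut using coin flips.}
We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ have $m$ edges. Suppose that each vertex $i$ is given a set $V_i$ of some
of its neighbors and a number $\eps_i\ge0$ with $\eps_i^2|V_i|\le1$. Then
\[
 f(G)\ \ge\ \frac m2+\frac3{32}\sum_{i\in V}\eps_i|V_i|
        -\frac1{16}\sum_{ij\in E}\eps_i\eps_j|V_i\cap V_j| .
\]
\end{theorem}

\noindent
Theorem~1.1 of~\cite{CKLMST} is the same statement with $\frac1{4\pi}$ in place of
$\frac3{32}$ and $\frac12$ in place of $\frac1{16}$. It follows at once, since
$\frac3{32}>\frac1{4\pi}$ and $\frac1{16}<\frac12$.\footnote{The condition $\eps_i\ge0$
is implicit in~\cite{CKLMST} and cannot be dropped: take a triangle with
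$V_1=V_2=\{3\}$, $V_3=\emptyset$, $\eps_2=1$ and $\eps_1\to-\infty$.}

The proof in~\cite{CKLMST} builds a solution of the semidefinite relaxation of Max-Cut,
normalizes its vectors and estimates their inner products. It then applies the
Goemans--Williamson formula~\cite{GW} for the probability that a random hyperplane
separates two vectors. Finally, it needs an inequality for the arcsine to pull the gain
apart from the loss. The simplest version we know of is that of Glock, Janzer and
Sudakov~\cite[Section~2.2]{GJS}. It follows the same route, and later work
such as~\cite{BJS,DHLZ} relies on the same rounding lemma.

We need none of these steps. A random half of the vertices choose their sides by coin
flips. Every other vertex $i$ leans away from the side that is more popular in $V_i$,
with bias equal to the sine of $\eps_i$ times the margin. An edge gains when exactly one
of its ends flipped a coin, and it can lose only when neither did. Thus gain and loss
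arise on disjoint events and never have to be pulled apart. One identity evaluates both.

The ingredients of this rule have a history. Letting vertices react to a random cut is
Shearer's idea~\cite{She}; see also~\cite{HRSS,Has}. Splitting the vertices at random
into a part that is assigned randomly and a part that responds is the scheme used by
Barak et al.~\cite{Barak} for triangle-free constraint satisfaction problems. Their
response is a threshold, and they use triangle-freeness to make the responses of adjacent
vertices independent. Replacing a threshold by a bounded smooth bias is familiar from
RPR$^2$ rounding~\cite{FL}. Products of sines and cosines like ours, with a triangle
correction, occur in the formula of Wang, Hadfield, Jiang and Rieffel~\cite{WHJR} for
depth-one quantum optimization of Max-Cut. What we add is the observation that the
random split, with a sine as the response, proves Theorem~\ref{thm:main} directly.

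\paragraph{Max-Cut of triangle sparse graphs.}
For real $d\ge1$, call a graph \emph{$d$-degenerate} if its vertices can be ordered so
that each has at most $d$ earlier neighbors. This is the same as asking that every
nonempty induced subgraph have minimum degree at most $d$. As in~\cite{CKLMST},
Theorem~\ref{thm:main} gives a bound in terms of the total number of triangles.

\begin{corollary}\label{cor:tri}
If $G$ is $d$-degenerate with $m$ edges and $t$ triangles, and $0\le\eps\le1/\sqrt d$,
then
\[
 f(G)\ \ge\ \frac m2+\frac{3\eps m}{32}-\frac{\eps^2t}{16}.
\]
\end{corollary}

\noindent
To see this, take $\eps_i=\eps$ and let $V_i$ consist of the earlier neighbors of $i$.
Then $\sum_i|V_i|=m$. Also $\sum_{ij\in E}|V_i\cap V_j|=t$, because a triangle is counted
only at the edge joining its last two vertices.

\paragraph{Max-Cut of $K_r$-free degenerate graphs.}
The principal application in~\cite{CKLMST} says that, for $r\ge3$, a $K_r$-free
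$d$-degenerate graph has surplus $\Omega_r(m/d^{1-1/(2r-4)})$. It is derived there from
a decomposition of the graph, a Ramsey bound and an estimate for the chromatic number.
Glock, Janzer and Sudakov~\cite[Theorem~1.5]{GJS} improved $2r-4$ to $r-1$. We show that
their bound follows from Corollary~\ref{cor:tri} by a short induction on $r$.

\begin{theorem}\label{thm:kr}
For $r\ge2$ and $d\ge1$, every $K_r$-free $d$-degenerate graph $G$ with $m$ edges
satisfies
\[
 f(G)\ \ge\ \left(\frac12+\frac{16^{-r}}{d^{1-1/(r-1)}}\right)m .
\]
\end{theorem}

\section{Lower bounds for Max-Cut using coin flips}\label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_i$, $i\in V$, be independent and equal to $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. Write $x(U)=\sum_{k\in U}x_k$, so that $\E[x(U)^2]=|U|/2$.
Since $x(U)$ is symmetric about $0$, the addition formula gives, for all real $\eps$
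and $s$,
\begin{equation}\label{eq:sin}
 \E\big[\sin(\eps s+\eps x(U))\big]=\sin(\eps s)\,\E\big[\cos(\eps x(U))\big].
\end{equation}
Define
\[
 y_i=\begin{cases}
   x_i & \text{if } x_i\ne0,\\
   -\sin(\eps_i\,x(V_i)) & \text{if } x_i=0.
 \end{cases}
\]
Given these values, put each vertex $i$ independently on the left with probability
$(1+y_i)/2$, and otherwise on the right. An edge $ij$ is then cut with probability
$(1-\E[y_iy_j])/2$. We compute the mean of $y_iy_j$ conditionally on which of $x_i,x_j$
vanish. The four outcomes are equally likely.

\begin{itemize}
\item \emph{Neither vanishes.} Then $y_iy_j=x_ix_j$ has mean $0$.

\item \emph{Only $x_i$ vanishes.} Then $-y_iy_j=x_j\sin(\eps_ix(V_i))$, where $x_j$ is a
uniform sign. If $j\notin V_i$, this has mean $0$. If $j\in V_i$, then by~\eqref{eq:sin}
with $s=x_j$ and $U=V_i\setminus\{j\}$ its mean is
\[
 \sin(\eps_i)\,\E\big[\cos(\eps_ix(U))\big]
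 \ \ge\ \eps_i\Big(1-\frac{\eps_i^2}4\Big)\Big(1-\frac{\eps_i^2|U|}4\Big)
 \ \ge\ \eps_i\Big(1-\frac{\eps_i^2|V_i|}4\Big)\ \ge\ \frac34\,\eps_i .
\]
Here we used $\sin z\ge z-z^3/4$ for $z\ge0$, $\cos z\ge1-z^2/2$, and
$\eps_i^2|V_i|\le1$, which also makes all the brackets positive.

\item \emph{Only $x_j$ vanishes.} This is the previous case with $i$ and $j$ exchanged.

\item \emph{Both vanish.} The sets $C=V_i\cap V_j$, $U_i=V_i\setminus(C\cup\{j\})$ and
$U_j=V_j\setminus(C\cup\{i\})$ are pairwise disjoint and avoid $i$ and $j$. Fix $s=x(C)$
and average over $x(U_i)$ and $x(U_j)$ using~\eqref{eq:sin}. This turns $y_iy_j$ into
$\sin(\eps_is)\sin(\eps_js)$ times two expected cosines, which is at most
$\eps_i\eps_js^2$. So $y_iy_j$ has mean at most
$\eps_i\eps_j\E[x(C)^2]=\eps_i\eps_j|C|/2$.
\end{itemize}
Averaging the four cases, we get
\begin{equation}\label{eq:edge}
 \Pr[ij\text{ is cut}]\ \ge\ \frac12
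  +\frac3{32}\big(\eps_i\one_{j\in V_i}+\eps_j\one_{i\in V_j}\big)
  -\frac1{16}\,\eps_i\eps_j|V_i\cap V_j| .
\end{equation}
Summing over the edges proves the theorem.
\end{proof}

\section{Max-Cut in $K_r$-free graphs}\label{sec:kr}

We follow the plan of~\cite[Section~3]{CKLMST}, which is to remove dense subsets of
neighborhoods until few triangles remain. The change is that we remove only
\emph{minimal} dense sets. By a standard observation such sets have small degeneracy, so
induction applies to them, and no Ramsey or coloring bound is needed.

Let $e(U)$ be the number of edges of the induced subgraph $G[U]$. We use the well-known
fact that for every partition $P_1,\dots,P_k$ of the vertex set,
\begin{equation}\label{eq:add}
 \sur(G)\ \ge\ \sum_{\ell=1}^k\sur(G[P_\ell]).
\end{equation}
For a proof, take a maximum cut in each part and swap its two sides independently with
probability $\frac12$. Every edge between different parts is then cut with probability
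$\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:kr}]
We use induction on $r$. For $r=2$ there are no edges. Let $r\ge3$, and put
$c=16^{1-r}$ and $\tau=d^{1-1/(r-1)}$. Note that $\tau\ge\sqrt d\ge1$ and
$\tau^{1/(r-2)}=d/\tau$. Our goal is $\sur(G)\ge cm/(16\tau)$.

Call a nonempty set $U$ \emph{dense} if its vertices have a common neighbor in $G$ and
$e(U)\ge\tau|U|$. Let $U$ be a dense set that is minimal under inclusion. Every proper
subset $U'$ of $U$ has $e(U')\le\tau|U'|$. Deleting one vertex therefore shows that
$e(U)\le(\tau+1)(|U|-1)\le2\tau|U|$. Hence all nonempty induced subgraphs of $G[U]$ have
average degree at most $4\tau$, and $G[U]$ is $4\tau$-degenerate. It is also
$K_{r-1}$-free, because of the common neighbor. By induction,
\begin{equation}\label{eq:dense}
 \sur(G[U])\ \ge\ \frac{c\,\tau|U|}{(4\tau)^{1-1/(r-2)}}
 \ \ge\ \frac c4\,\tau^{1/(r-2)}|U|\ =\ \frac{c\,d|U|}{4\tau}.
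\end{equation}

Remove minimal dense sets one after another until the set $W$ of remaining vertices
contains no dense set, and let $X$ be the set of removed vertices. In a degeneracy
ordering of $G[W]$, the set $N$ of earlier neighbors of any vertex is not dense, so
$e(N)\le\tau|N|$. Summing over the vertices, $G[W]$ has at most $\tau e(W)$ triangles.
Corollary~\ref{cor:tri} with $\eps=1/\tau$ now gives $\sur(G[W])\ge e(W)/(32\tau)$.
Combining this with~\eqref{eq:add}, \eqref{eq:dense} and $e(X)\le d|X|$, we obtain
\[
 \sur(G)\ \ge\ \frac{c\,d|X|}{4\tau}+\frac{e(W)}{32\tau}
 \ \ge\ \frac c{4\tau}\big(e(X)+e(W)\big).
\]
If $e(X)+e(W)\ge m/4$, we are done. Otherwise more than $3m/4$ edges join $X$ to $W$,
and $\sur(G)>m/4\ge cm/(16\tau)$.
\end{proof}

\section{Concluding Remarks}

Inequality~\eqref{eq:edge} holds for each edge separately, so it also gives a version of
Theorem~\ref{thm:main} for nonnegative edge weights. We have not optimized the constants,
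and we do not claim that they are out of reach of hyperplane rounding.

Carlson et al.~\cite{CKLMST} conjectured that, for every fixed $H$, an $H$-free
$d$-degenerate graph has surplus $\Omega_H(m/\sqrt d)$. The arguments here give no new
case of this conjecture. For bounds in terms of $m$ alone there has been recent progress
by spectral methods, and Yip~\cite{Yip} has shown that $K_r$-free graphs have surplus at
least $m^{0.614-o(1)}$ for every fixed $r$.

\end{document}
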